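# Exponential integrals of Markov additive processes with a Harris recurrent modulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(J,\xi,\eta)$ be a Markov additive process and $Z_t=\int_{(0,t]}e^{-\xi_{s-}}d\eta_s$. Convergence criteria for $Z_t$ are known when $J$ is a positive recurrent chain on a countable set. We treat every Harris recurrent $J$ on a Polish space, without moment or aperiodicity assumptions. We characterise almost sure convergence and, for positive recurrent $J$, convergence in probability. We also prove a divergence theorem, in which null recurrence produces one new exceptional class. For finitely many states we reduce the criteria to a test on the Lévy characteristics.

## 1. Previous results and what is new

Goldie and Maller [GM] characterised the convergence of perpetuities with i.i.d. coefficients. Erickson and Maller [EM] did the same for $Z_t$ when $(\xi,\eta)$ is a Lévy process. Alsmeyer and Buckmann [AB] extended [GM] to coefficients modulated by an ergodic chain on a countable set. Alili and Woodford [AW] treated two states with $d\eta=\pm dt$.

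The most general continuous-time result we know is that of Behme and Sideris [BS, Theorem 4.1], on which the later papers [BS2, AlBe] rely. It assumes a positive recurrent chain on a countable set.

- If $\xi_t\to\infty$ along the times spent in a state, it characterises almost sure convergence by an integral test imposed at *every* state. Whether one state suffices is left open [BS, §2.2].
- It gives a sufficient condition for convergence in probability, and asserts that otherwise $Z$ is degenerate or $|Z_t|\to\infty$ in probability.

For more general modulators we know only sufficient conditions, such as Brandt's logarithmic moment conditions [Br], and laws of large numbers for $\xi$ [KR].

This paper proves the following.

1. Theorem 1 removes countability. For almost sure convergence and for divergence it also removes positive recurrence.
2. In the setting of [BS], one state suffices, and no prior hypothesis on $\xi$ is needed.
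3. The divergence assertion of [BS, Theorem 4.1] is false as stated (Example 1). Theorem 1 gives a correct criterion.
4. Theorem 2 gives tests that involve no excursion laws. For finitely many states, the test is explicit in the characteristics.

Two obstacles prevent a direct reduction to [GM]. First, a Harris process regenerates with one-dependent cycles [Si], and need not be regenerative even in the wide sense [QG]. Applied to such cycles, the Goldie–Maller test can give the wrong answer (Example 2). Second, the usual trichotomy "convergent, degenerate or divergent in probability" fails under null recurrence (Example 3).

## 2. Results

### Setting

Let $E$ be Polish. Let $(J,\xi,\eta)$ be a càdlàg strong Markov additive process on $E\times\mathbb R^2$, with its usual filtration $(\mathcal F_t)$. It starts from $(y,0,0)$ under $P_y$, which is Borel in $y$, and $\eta$ is a semimartingale under each $P_y$. We use the pathwise version of the integral $Z$ [Ka].

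Let $\mathrm{Aff}$ be the group of increasing affine maps of $\mathbb R$, and put
$$G_t(z)=Z_t+e^{-\xi_t}z .$$
The strong Markov additive property gives:

**(M)** For a finite stopping time $T$, given $\mathcal F_T$, the *process after $T$*, namely $(J_{T+t},G_T^{-1}G_{T+t})_{t\ge0}$, has the law of $(J,G)$ under $P_{J_T}$.

Independent auxiliary variables may be added to $\mathcal F_0$ without affecting (M).

We assume that $J$ is **Harris recurrent**. That is, it has a nonzero $\sigma$-finite invariant measure $\pi$, and $\pi(C)>0$ implies $\int_0^\infty 1_C(J_t)dt=\infty$ $P_y$-a.s. for every $y$. The process is *positive recurrent* if $\pi$ is finite, in which case we normalise $\pi$. Otherwise it is *null recurrent*. We exclude the trivial case by assuming $P_\pi(\eta\not\equiv0)>0$. Convergence of $Z$ always means convergence to a finite limit.

### Tame regeneration

The *size* of the path on $[s,t]$ is
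$$\|s,t\|=\max\Big\{t-s,\ \sup_{s\le u\le t}|\xi_u-\xi_s|,\ \sup_{s\le u\le t}e^{\xi_s}|Z_u-Z_s|\Big\}.$$

A possibly randomised stopping time $0<\tau<\infty$ is a **tame regeneration time** if there are an $\mathcal F_\tau$-measurable time $\rho\le\tau$, a probability $\nu$ and a constant $K$ such that, under every $P_y$:

- **(R1)** $J_\tau$ has law $\nu$ and is independent of the pair formed by $\rho$ and the path up to $\rho$.
- **(R2)** $\|\rho,\tau\|\le K$.

For a countable chain, the first return to a state $j$ is tame, with $\rho=\tau$ and $\nu=\delta_j$. Given a tame $\tau$, we consider under $P_\nu$ the variables
$$X=\xi_\tau,\qquad B=Z_\tau,\qquad W=\sup_{t\le\tau}|Z_t| .$$

### The test

For a finite measure $\Pi(dx,db)$ on $\mathbb R^2$ put
$$\Phi_\Pi(u)=\frac{u}{1+\int(x^+\wedge u)\,d\Pi},\qquad u\ge0 .$$
This function is nondecreasing, subadditive and at most $u$. It is comparable to $u$ if $\int x^+d\Pi<\infty$. We say that $\Pi$ **passes** the Goldie–Maller test if

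- **(T1)** $\int\Phi_\Pi(x^-)\,d\Pi<\infty$, and either $\int x^+d\Pi=\infty$ or $\int x\,d\Pi>0$;
- **(T2)** $\int\Phi_\Pi(\log^+|b|)\,d\Pi<\infty$.

A random pair passes if its law does.

There are two exceptional structures. In both, the functions are Borel and the identities hold $P_\pi$-a.e. for every $t$.

- **(D)** $Z_t=d(J_0)-e^{-\xi_t}d(J_t)$ for some $d:E\to\mathbb R$. This is the degeneracy of [BS].
- **(L)** $\alpha(J_0)e^{-\xi_t}=\alpha(J_t)$ and $\alpha(J_0)Z_t=\beta t+d(J_t)-d(J_0)$, for some $\alpha:E\to(0,\infty)$, $d:E\to\mathbb R$ and $\beta\ne0$.

**Theorem 1.** *A tame regeneration time exists. If $J$ is positive recurrent, there is one with $E_\nu\tau<\infty$. For every tame $\tau$ the following hold.*

*(a) If $(X,W)$ passes, then $Z_t$ converges $P_y$-a.s. for every $y$. Otherwise $P_y(Z_t\text{ converges})=0$ for every $y$.*

*(b) If $(X,B)$ passes and $E_\nu\tau<\infty$, then $Z_t$ converges in $P_y$-probability for every $y$.*

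*(c) Suppose that $(X,B)$ does not pass and that (D) fails. Then*
$$\frac1t\int_0^tP_y(|Z_s|\le r)\,ds\to0\qquad\text{for all }y\in E,\ r>0 .\tag{1}$$
*Moreover, $|Z_t|\to\infty$ in $P_\lambda$-probability for every initial law $\lambda\ll\pi$, except possibly when $J$ is null recurrent and (L) holds.*

*(d) If $J$ is positive recurrent and (D) holds, then $Z_t$ converges in $P_\pi$-probability if and only if $\xi_t\to\infty$ in $P_\pi$-probability.*

For positive recurrent $J$, parts (b)–(d) characterise convergence in $P_\pi$-probability completely. For null recurrent $J$ we do not obtain an exact criterion for that mode: outside (D), the test for $(X,W)$ is sufficient and the test for $(X,B)$ is necessary. Example 3 shows that neither the condition $E_\nu\tau<\infty$ in (b) nor the exception in (c) can be removed.

The theorem also covers discrete-time perpetuities with positive multipliers modulated by a Harris chain. One adjoins to the chain a clock rotating on $\mathbb R/\mathbb Z$, and makes one step each time the clock passes $0$.

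**Theorem 2.** *(i) Suppose that $J$ is positive recurrent and that, for some $K$ and $\delta\in(0,1)$,*
$$P_y(J_1\in\cdot\,,\ \|0,1\|\le K)\ge\delta\pi\qquad\text{for all }y.\tag{2}$$
*Then there is a tame $\tau$ with $E_\nu\tau<\infty$ for which the tests for $(X,B)$ and $(X,W)$ are equivalent, respectively, to the tests for $(\xi_1,Z_1)$ and $(\xi_1,\sup_{t\le1}|Z_t|)$ under $P_\pi$.*

*(ii) Let $J$ be an irreducible chain with rates $q_{ij}$ on a finite set with at least two states. Let $\Lambda_i(dx,db)$ be the Lévy measure of $(\xi,\eta)$ in state $i$, and $F_{ij}$ the law of its jump at a transition $i\to j$. Put*
$$\Lambda=\sum_i\pi_i\Lambda_i+\sum_{i\ne j}\pi_iq_{ij}F_{ij},\qquad \Psi(u)=\frac{u}{1+\int_{x>1}(x\wedge u)\,d\Lambda}.$$
*Then $Z_t$ converges a.s. if and only if*
$$\int_{x<-1}\Psi(|x|)\,d\Lambda+\int_{|b|>1}\Psi(\log|b|)\,d\Lambda<\infty,\quad\text{and}\quad\Big[\int_{x>1}x\,d\Lambda=\infty\ \text{ or }\ E_\pi\xi_1>0\Big].\tag{3}$$
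*If (3) fails, then either (D) holds or $|Z_t|\to\infty$ in probability from every initial state.*

## 3. Construction of tame regeneration times

Throughout, $\sigma$ is an independent standard exponential variable and $R(y,\cdot)=P_y(J_\sigma\in\cdot)$. Harris recurrence gives $\pi\ll\lambda R$ for every probability $\lambda$.

We use the splitting method of Athreya–Ney and Nummelin, after strengthening the minorisation so that it controls the size of the path.

**A minorisation by paths of bounded size.** Let $\sigma_0=0$, and let $\sigma_1<\sigma_2<\cdots$ be the points of an independent rate-one Poisson process. The chain $M_n=J_{\sigma_n}$ has kernel $R$ and is Harris recurrent with invariant measure $\pi$.

By the small set theorem [MT, Theorem 5.2.2], there are $k\ge1$, $\delta_0>0$, a set $C_0$ with $\pi(C_0)>0$, and a probability $\nu_0$ on $C_0$, such that $R^k(y,\cdot)\ge\delta_0\nu_0$ for $y\in C_0$. Invariance of $\pi$ gives $\nu_0\ll\pi$.

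Let $p_L(y,y')$ be a jointly measurable version of $P_y(\|0,\sigma_k\|\le L\mid M_k=y')$. Then $p_L\to1$ a.e. for $\nu_0\otimes\nu_0$ as $L\to\infty$ through the integers. Call a pair *bad* if $p_L<1/2$, and fix $L$ so that the bad pairs have measure at most $1/16$. By Markov's inequality, the sets
$$C=\{y\in C_0:\nu_0\{v:(y,v)\text{ is bad}\}\le\tfrac14\},\qquad C'=\{y':\nu_0\{v:(v,y')\text{ is bad}\}\le\tfrac14\}$$
have $\nu_0$-measure at least $3/4$. For $y\in C$ and $y'\in C'$,
$$\int p_L(y,v)\,p_L(v,y')\,\nu_0(dv)\ge\tfrac18 .$$

Two consecutive paths of size at most $L$ form a path of size at most $K=2L+Le^L$. With $m=2k$ we therefore have
$$P_y(M_m\in\cdot\,,\ \|0,\sigma_m\|\le K)\ \ge\ \tfrac18\delta_0^2\,\nu_0(\cdot\cap C')=:\delta\nu,\qquad y\in C,\tag{4}$$
where $\nu$ is a probability.

**Splitting.** Let $r(y,\cdot)\le1$ be a jointly measurable density of $\delta\nu$ with respect to the left side of (4). Wait until $M_n\in C$, which happens because $\pi(C)>0$, and observe the next $m$ steps. Declare this trial a success with probability
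$$r(M_n,M_{n+m})\,1\{\|\sigma_n,\sigma_{n+m}\|\le K\}.$$
After a failure, start again from step $n+m$. At the first success put $\rho=\sigma_n$, $N=n+m$ and $\tau=\sigma_N$.

Given everything before a trial, the probability that it succeeds and ends in a set $A$ is $\delta\nu(A)$. Hence $\tau<\infty$, and summing over the trials gives (R1). Property (R2) holds by construction.

**Finite mean.** The measure $E_\nu\sum_{n<N}\delta_{M_n}$ is $R$-invariant, because $N$ is a stopping time and $M_N\sim\nu$. It gives $C$ mass at most $m/\delta$. Since $C$ is accessible from every state, the measure is $\sigma$-finite. It is thus a multiple of $\pi$, by uniqueness of the invariant measure of a Harris chain [MT, Chapter 10]. If $\pi$ is finite, Wald's identity gives $E_\nu\tau=E_\nu N<\infty$. This proves the existence assertions of Theorem 1.

### Cycles

From now on $\tau$ is any tame time. Iterate it, with fresh randomisation, to obtain
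$$0=\tau_0\le\rho_1\le\tau_1\le\rho_2\le\cdots .$$
Put $Y_n=J_{\tau_n}$ and $S_n=\xi_{\tau_n}$. The $n$th *cycle* is the process after $\tau_{n-1}$, run until $\tau_n$, with the time $\rho_n$ marked. Its *body* is the part up to $\rho_n$. Write $(X_n,B_n,W_n)$ for the variables $(X,B,W)$ of the $n$th cycle.

Let $\mathcal P_n$ be generated by the first $n-1$ cycles and the $n$th body. These $\sigma$-fields increase. By (M) and (R1):

**(F1)** Under any initial law and for $n\ge1$, the process after $\tau_n$, with its marked cycles, is independent of $\mathcal P_n$ and has law $P_\nu$.

Under $P_\nu$ the cycles are therefore stationary and one-dependent, hence ergodic. In particular $\tau_n\to\infty$. The bodies are i.i.d., and so are the $Y_n$.

We also use Hunt's lemma in the following form.

**(F2)** If $\zeta_n\to0$ a.s., then $E[1\wedge|\zeta_n|\mid\mathcal P_n]\to0$ a.s. If $\sup_n|\zeta_n|<\infty$ a.s., then the conditional laws of $\zeta_n$ given $\mathcal P_n$ are a.s. tight.

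For the proof, bound $|\zeta_n|$ by $\sup_{j\ge m}|\zeta_j|$ for $n\ge m$, and apply Lévy's upward theorem. No adaptedness is needed.

## 4. Convergence

Let $\Phi$ be the function $\Phi_\Pi$ belonging to the law of $X$. We use three classical results. In each, $S_n$ denotes the partial sums and $\Phi$ refers to the step law.

- Atkinson [At]: for integrable stationary ergodic steps of mean zero, $\liminf|S_n|=0$ a.s.
- Erickson [Er, Theorem 2]: let the steps be i.i.d. with $E|X|=\infty$. If $E\Phi(X^-)<\infty$, then $EX^+=\infty$ and $S_n/n\to\infty$ a.s. Otherwise $\liminf S_n/n=-\infty$ a.s.
- Goldie–Maller [GM, Theorem 2.1], with the zero–one law: part (ii) of the next lemma holds for i.i.d. pairs $(X_n,Q_n)$ with $Q_n\ge0$ and $S_n\to\infty$ a.s.

**Lemma 3.** *Under $P_\nu$:*

*(i) $S_n\to\infty$ a.s. if and only if $X$ satisfies (T1). In that case $\liminf S_n/n>0$ a.s.*

*(ii) Assume (T1), and let $Q_n=|B_n|$ or $Q_n=W_n$. If $E\Phi(\log^+Q_1)<\infty$, then $\sum_ne^{-S_{n-1}}Q_n<\infty$ a.s. Otherwise $\sup_ne^{-S_{n-1}}Q_n=\infty$ a.s.*

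*Proof.* Let $(X_n',Q_n')$ be the corresponding variables of the bodies. They are i.i.d. Put $S'_n=X_1'+\dots+X_n'$. By (R2),
$$|X_n-X_n'|\le K,\qquad |S_n-S_n'|\le Kn,\qquad |Q_n-Q_n'|\le Ke^{K-X_n}.\tag{5}$$
A bounded perturbation of $X$ changes $\Phi$ by at most a constant factor.

(i) If $E|X|<\infty$, use the ergodic theorem, and Atkinson's theorem when $EX=0$. If $E|X|=\infty$, apply Erickson's theorem to $S'$. By (5), each of its two conclusions transfers to $S$.

(ii) By (5) and (i),
$$\sum_n e^{-S_{n-1}}|Q_n-Q_n'|\le Ke^K\sum_n e^{-S_n}<\infty .$$
Also $|\log^+Q_1-\log^+Q_1'|\le \text{const}+X_1^-$, and $E\Phi(X^-)<\infty$. We may therefore replace $Q_n$ by $Q_n'$ in both hypothesis and conclusion.

If $E|X|<\infty$, then $S_n/n\to EX\in(0,\infty)$ and $\Phi(u)\asymp u$. By Borel–Cantelli, $\limsup n^{-1}\log^+Q_n'$ is $0$ or $\infty$ according as $E\log^+Q_1'$ is finite or not. This gives the claim.

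If $E|X|=\infty$, both random walks $S_n'\pm Kn$ tend to $\infty$. Apply the Goldie–Maller theorem to $(X_n'-K,Q_n')$ for the first assertion, and to $(X_n'+K,Q_n')$ for the second. ∎

Note that $P_\nu(W>0)>0$. Otherwise $Z\equiv0$, hence $\eta\equiv0$, under $P_\nu$. The same would then hold under $P_{\nu R}$ and under $P_\pi$, which we excluded.

**Proof of Theorem 1(a).** The event that $Z$ converges is unchanged on passing to the process after $\tau$. It therefore has the same probability under every $P_y$ as under $P_\nu$, and this probability is $0$ or $1$ by ergodicity. Observe that
$$\sup_{\tau_n\le t\le\tau_{n+1}}|Z_t-Z_{\tau_n}|=e^{-S_n}W_{n+1}.\tag{6}$$
If $(X,W)$ passes, these numbers are summable by Lemma 3, so $Z$ converges.

Conversely, let $Z$ converge $P_\nu$-a.s. Then (6) tends to $0$, and so does $e^{-\xi_{\rho_n}}W_{n+1}$. By (F1) and (F2), $\psi(\xi_{\rho_n})\to0$ a.s., where $\psi(v)=E_\nu[1\wedge e^{-v}W]$ is positive and nonincreasing. Thus $\xi_{\rho_n}\to\infty$, and hence $S_n\to\infty$. Lemma 3(i) gives (T1), and Lemma 3(ii) gives (T2). ∎

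**Proof of Theorem 1(b).** By Lemma 3 and (F1), $Z_{\tau_n}$ converges and $S_n\to\infty$, $P_y$-a.s. Let $N_t=\max\{n:\tau_n\le t\}$. By (6) it suffices to show that $W_{N_t+1}$ is tight as $t\to\infty$.

Put $U=\sum_{n\ge1}P_y(\rho_n\in\cdot)$, and choose $\varepsilon>0$ with $q=P_\nu(\tau>\varepsilon)>0$. Let $I$ be an interval of length $\varepsilon$. The event $\{\rho_n\in I,\ \tau_{n+1}-\tau_n>\varepsilon\}$ forces $\rho_{n+2}>\sup I$, so it occurs for at most two $n$. By (F1), $qU(I)\le2$. Hence $U(I)\le C_1(1+|I|)$ for all intervals $I$, with a constant $C_1$.

On $\{N_t=n\}$ with $n\ge1$ we have $t-K-(\tau_{n+1}-\tau_n)\le\rho_n\le t$. Using (F1) again,
$$P_y(N_t\ge1,\ W_{N_t+1}>r)\le E_\nu\big[U([t-K-\tau,t]);\,W>r\big]\le C_1E_\nu[1+K+\tau;\,W>r].$$
This tends to $0$ as $r\to\infty$, uniformly in $t$. ∎

**Proof of Theorem 1(d).** If $\xi_t\to\infty$ in probability, then $Z_t\to d(J_0)$ in probability, because $d(J_t)$ is stationary.

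For the converse, put $\chi(y)=E_y[1\wedge|Z_\sigma|]$. It is positive for every $y$, since $P_\nu(W>0)>0$ and $Z$ is right-continuous. If $Z_t$ converges in probability, then
$$E_\pi[(1\wedge e^{-\xi_t})\chi(J_t)]\le E_\pi[1\wedge|Z_{t+\sigma}-Z_t|]\to0 .$$
As $J_t\sim\pi$, this forces $\xi_t\to\infty$ in probability. ∎

## 5. Divergence

Fix $t_k\to\infty$. Let $\varphi_k$ be the convolution of the density $\frac12e^{-|t|}$ with either $\delta_{t_k}$ (the *pointwise case*) or the uniform law on $[0,t_k]$ (the *averaged case*). In both cases
$$\varphi_k(t+s)\le e^{|s|}\varphi_k(t),$$
and $\int_I\varphi_k\to0$ for bounded intervals $I$. In the averaged case also $\int|\varphi_k(t+s)-\varphi_k(t)|dt\to0$ for every $s$.

**Proposition 4.** *Suppose that, for some initial law $\lambda_0$ and some $r$,*
$$\liminf_k\int_0^\infty\varphi_k(t)P_{\lambda_0}(|Z_t|\le r)\,dt>0.\tag{7}$$
*Then $(X,B)$ passes, or (D) holds, or (L) holds. In the averaged case one of the first two alternatives holds.*

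**Proof of Theorem 1(c), given Proposition 4.** In the averaged case, $\varphi_k\ge1/(4t_k)$ on $[0,t_k]$ for large $k$. So failure of (1) gives (7) for suitable $t_k$, a contradiction.

Next suppose that $\lambda\ll\pi$ and $\liminf_kP_\lambda(|Z_{t_k}|\le r)>0$. Since $P_\lambda\ll P_{\nu R}$, the same holds under $P_{\nu R}$. By (M) at time $\sigma$, there is $r'$ with
$$\liminf_kP_\nu(|Z_{\sigma+t_k}|\le r')>0 .$$
The density of $\sigma+t_k$ is at most $2\varphi_k$ in the pointwise case. So (7) holds, and therefore (L) holds.

If $J$ is positive recurrent, (L) implies $|Z_t|\to\infty$ in $P_\pi$-probability, because $d(J_t)$ is stationary. The same then holds under $P_\lambda$, a contradiction. Hence $J$ is null recurrent. ∎

We now prove Proposition 4. Steps 1 and 2 show that $Z$ converges almost surely after a suitable centring. They use a measure-valued martingale in the manner of Furstenberg [Fu], and the centring is analogous to Lévy's for series of independent variables. Steps 3–5 determine when such a centring can exist.

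### Step 1. A limit kernel

For $s\in\mathbb R$ and $y\in E$, define subprobability measures on $\mathbb R$ by
$$\kappa_k(s,y)=\int_0^\infty\varphi_k(s+t)P_y(Z_t\in\cdot)\,dt .$$
For $f\in C_0(\mathbb R)$ and a finite stopping time $T$, (M) gives, under any initial law,
$$E\Big[\int_0^\infty\varphi_k(s+t)f(Z_t)\,dt\,\Big|\,\mathcal F_T\Big]=\kappa_k(s+T,J_T)(f\circ G_T)+o(1).\tag{8}$$
The error term is the integral over $[0,T]$. It is bounded by $\|f\|_\infty$ and tends to $0$.

The functions $(s,f)\mapsto\kappa_k(s,y)(f)$, indexed by $(k,y)$, are equicontinuous on the separable space $\mathbb R\times C_0(\mathbb R)$. Pass to a subsequence along which $\kappa_k(s,\cdot)(f)$ converges weakly in $L^2(\nu)$ for all $(s,f)$.

We claim that there is then convergence at every $y$. By (8),
$$\kappa_k(s,y)(f)=E_y[\kappa_k(s+\tau,Y_1)(f\circ G_\tau)]+o(1).$$
By equicontinuity we can replace $(\tau,G_\tau)$ by a finitely valued random variable, with an error that is small uniformly in $k$. Since $Y_1\sim\nu$, the expectation then becomes a finite sum of terms $\int\kappa_k(s_i,\cdot)(f_i)\,\phi_i\,d\nu$ with $0\le\phi_i\le1$. These terms converge, which proves the claim.

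So $\kappa_k(s,y)\to\kappa(s,y)$ vaguely for all $(s,y)$, where $\kappa$ is a Borel kernel satisfying
$$\kappa(s',y)\le e^{|s-s'|}\kappa(s,y).\tag{9}$$
In the averaged case $\kappa$ does not depend on $s$.

Let $\mu_T^s$ be the image of $\kappa(s+T,J_T)$ under $G_T$. Taking limits in (8) shows that
$$E[\mu^s_{T'}\mid\mathcal F_T]=\mu_T^s\qquad\text{for finite stopping times }T\le T'.\tag{10}$$

Let $p(s,y)$ be the mass of $\kappa(s,y)$. By (7) and dominated convergence, $p$ is positive somewhere. By (9), its positivity does not depend on $s$. By (10), $p(s,y)=E_y\,p(s+\tau,Y_1)$, where $Y_1\sim\nu$ for every $y$. Hence $p>0$ everywhere.

### Step 2. Centring

Work under $P_\nu$. By (10) and martingale convergence, $\mu^s_{\tau_n}$ converges vaguely a.s. to a random measure $\mu^s$. Taking $T'=T\vee\tau_n$ in (10) and letting $n\to\infty$ gives
$$\mu_T^s(f)=E[\mu^s(f)\mid\mathcal F_T]$$
for $f\in C_0(\mathbb R)$. By monotone convergence this also holds for $f=1$.

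Now apply optional stopping and martingale convergence to right-continuous versions of $E[\mu^s(f)\mid\mathcal F_t]$. This shows that $\mu^s_{T_n}\to\mu^s$ *weakly* a.s., for every sequence of finite stopping times $T_n\to\infty$.

The event $\{\mu^s\ne0\}$ agrees a.s. with $\{\limsup_n p(s+\tau_n,Y_n)>0\}$. By (9) the latter does not depend on $s$, so it is invariant under the shift of the cycles. It has positive probability, since $E_\nu\mu^s(\mathbb R)=\int p(s,y)\nu(dy)>0$. By ergodicity it has probability one.

Write $\bar\mu$ for the normalisation of a nonzero finite measure $\mu$. For a probability $\mu$ with quantile function $q_\mu$, put
$$\operatorname{loc}\mu=2\int_{1/4}^{3/4}q_\mu(u)\,du .$$
This functional is weakly continuous and commutes with increasing affine maps. Define
$$c(s,y)=\operatorname{loc}\bar\kappa(s,y),\qquad V_T(s)=G_T\big(c(s+T,J_T)\big)=\operatorname{loc}\bar\mu_T^s .$$
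The function $c$ is Borel, and it is continuous in $s$ by (9).

By (9), $\bar\mu_T^{s'}\le e^{2|s-s'|}\bar\mu_T^s$. So the maps $s\mapsto\bar\mu^s_T$ are uniformly equicontinuous in total variation. Extend $s\mapsto\bar\mu^s$ continuously from the rationals. Almost surely, $\bar\mu_{T_n}^{s_n}\to\bar\mu^s$ weakly whenever $s_n\to s$. With the continuous random function $V(s)=\operatorname{loc}\bar\mu^s$, we conclude that
$$V_{T_n}\to V\ \text{ locally uniformly, }P_\nu\text{-a.s.,}\tag{11}$$
for every sequence of finite stopping times $T_n\to\infty$.

### Step 3. Freezing the past

Consider the $\mathcal P_n$-measurable objects
$$a_n=e^{-\xi_{\rho_n}},\qquad z_n=Z_{\rho_n},\qquad c_n(s,y)=c(\rho_n+s,y).$$

**Claim.** For almost every realisation of the sequence $(a_n,z_n,c_n)$, *now regarded as deterministic*, the following hold under $P_\nu$, for every $L$ and for both $T=\tau$ and $T=\sigma$:

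- **(A1)** $a_n\sup_{|s|\le L}\big|c_n(s,J_0)-G_T\big(c_n(s+T,J_T)\big)\big|\to0$ in probability.
- **(A2)** $a_n\sup_{|s|\le L}|c_n(s,J_0)-c_n(0,J_0)|$ is tight.
- **(A3)** $\big(|z_n|-Ka_n-e^Ka_n|c_n(0,J_0)|\big)^+$ is tight.

To prove this, let $T_n$ be $\tau_{n+1}$ or $\tau_n+\sigma$, respectively, and put $\hat T=T_n-\tau_n$. Write $(\hat J,\hat G)$ for the process after $\tau_n$. With $s'=s+\rho_n-\tau_n\in[s-K,s]$,
$$V_{\tau_n}(s')=G_{\tau_n}\big(c_n(s,\hat J_0)\big),\qquad V_{T_n}(s')=G_{\tau_n}\hat G_{\hat T}\big(c_n(s+\hat T,\hat J_{\hat T})\big).$$
By (R2), the slope of $G_{\tau_n}$ lies in $[e^{-K}a_n,e^Ka_n]$, and $|G_{\tau_n}(0)-z_n|\le Ka_n$.

Evaluate the three expressions in (A1)–(A3) on $(\hat J,\hat G,\hat T)$. By (11), the first tends to $0$ a.s., and the other two are a.s. bounded in $n$. By (F1), $(\hat J,\hat G,\hat T)$ is independent of $\mathcal P_n$ and is distributed as $(J,G,T)$ under $P_\nu$. So (F2) proves the claim.

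### Step 4. If $a_n\to0$ a.s., then $(X,B)$ passes

In this case $S_n\to\infty$ a.s., so (T1) holds. Fix a realisation as in Step 3 with $a_n\to0$, and put $f_n(y)=a_nc_n(0,y)$. By (A1) with $T=\tau$,
$$f_n(Y_0)-e^{-X_1}a_nc_n(\tau,Y_1)\to0\quad\text{in probability.}$$
Since $Y_1\sim\nu$, (A2) shows that $a_nc_n(\tau,Y_1)-f_n(Y_1)$ is tight. Thus $f_n(Y_0)-e^{-X_1}f_n(Y_1)$ is tight. By stationarity and telescoping, for every fixed $j$,
$$\big(f_n(Y_0)-e^{-S_j}f_n(Y_j)\big)_{n\ge1}\quad\text{is tight.}\tag{12}$$

Choose $j$ with $P_\nu(e^{-S_j}>\frac12)\le\frac18$, and let $m_n$ be a median of $|f_n(Y_0)|$. As $Y_0$ and $Y_j$ are i.i.d., the event $|f_n(Y_0)|\ge m_n\ge|f_n(Y_j)|$ has probability at least $\frac14$. With probability at least $\frac18$, the variable in (12) therefore has modulus at least $m_n/2$. So $(m_n)$ is bounded, and (A3) then shows that $(z_n)$ is bounded.

We have proved that $\sup_n|Z_{\rho_n}|<\infty$ a.s. Since $|Z_{\tau_n}-Z_{\rho_n}|\le Ka_n$, the sequence $e^{-S_{n-1}}B_n=Z_{\tau_n}-Z_{\tau_{n-1}}$ is a.s. bounded. Lemma 3(ii) gives (T2).

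### Step 5. Otherwise, (D) or (L) holds

Fix one realisation as in Step 3 with $\limsup a_n>0$. Pass to a subsequence along which $a_n$ is bounded away from $0$ and (A1) holds almost surely, for all $L$ and both $T$. Then (A1) and (A2) hold without the factor $a_n$.

In the direct product group $\mathrm{Aff}\times\mathbb R$, define
$$H_{y,y'}=\big\{(g,t):\ c_n(s,y)-g\big(c_n(s+t,y')\big)\to0\ \text{locally uniformly in }s\big\}.$$
Membership is a Borel condition on $(y,y',g,t)$. Since the maps are affine,
$$H_{y,y'}H_{y',y''}\subset H_{y,y''},\qquad H_{y,y'}^{-1}=H_{y',y}.$$
By (A1), $(G_T,T)\in H_{J_0,J_T}$ $P_\nu$-a.s., for $T=\tau$ and for $T=\sigma$.

**Choice of a base point.** The pair $(J_0,J_\tau)$ has law $\nu\otimes\nu$. By Fubini's theorem, $\nu$-a.e. point $o$ satisfies $H_{o,y}\neq\emptyset$ for $\nu$-a.e. $y$. By (A2) and Fatou's lemma, we may choose such an $o$ with
$$\Delta:=\liminf_n\sup_{|s|\le1}|c_n(s,o)-c_n(0,o)|<\infty .$$
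Using $T=\sigma$, we see that $H_{o,y}\ne\emptyset$ also for $\nu R$-a.e. $y$.

The Jankov–von Neumann selection theorem, followed by a change on a null set, gives Borel maps $h,u$ with $(h(y),u(y))\in H_{o,y}$ for $(\nu+\nu R)$-a.e. $y$. Hence, $P_\nu$-a.s.,
$$\big(h(J_0)\,G_\sigma\, h(J_\sigma)^{-1},\ u(J_0)+\sigma-u(J_\sigma)\big)\in H:=H_{o,o}.\tag{13}$$

**The group $H$ is abelian.** Write $\theta_b(z)=z+b$. If $(\theta_b,t)\in H$, then
$$b=\lim_n\big(c_n(0,o)-c_n(t,o)\big).\tag{14}$$
Every commutator in $\mathrm{Aff}\times\mathbb R$ has the form $(\theta_b,0)$. For a commutator of elements of $H$, (14) gives $b=0$.

**First case: some $(g,t)\in H$ has slope different from $1$.** By commutativity, the unique fixed point $z_*$ of $g$ is fixed by the affine part of every element of $H$. With $d(y)=h(y)^{-1}(z_*)$, (13) gives
$$d(J_0)=G_t\big(d(J_t)\big)\tag{15}$$
$P_\nu$-a.s., for Lebesgue-a.e. $t>0$.

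**Second case: all slopes equal $1$.** Regard $H$ as a subgroup of the $(b,t)$-plane. By (14), $|t|\le1$ implies $|b|\le\Delta$ on $H$. A lattice of rank two has infinitely many points in the strip $|t|\le1$, by the pigeonhole principle, and these points are unbounded. So $H$ cannot contain two linearly independent vectors.

Nor does $H$ contain a point $(b,0)$ with $b\ne0$. Hence $b=\beta t$ on $H$, for some $\beta\in\mathbb R$. In the averaged case $c_n$ does not depend on $s$, so (14) allows $\beta=0$. With $\tilde h(y)=\theta_{-\beta u(y)}h(y)$, (13) gives
$$\tilde h(J_0)\,G_t=\theta_{\beta t}\,\tilde h(J_t)\tag{16}$$
$P_\nu$-a.s., for Lebesgue-a.e. $t>0$.

**Passage to $P_\pi$ and to all $t$.** Compare (15), or (16), at times $s$ and $s+t$. For a.e. $(s,t)$, the same identity at time $t$ holds for the process after $s$. So for a.e. $t$ it holds $P_{\nu R}$-a.s., hence $P_\pi$-a.e.

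By (M) and invariance of $\pi$, the set of $t$ for which it holds $P_\pi$-a.e. is closed under addition. Having full Lebesgue measure, this set contains every $t>0$.

Identity (15) is (D). Writing $\tilde h(y)(z)=\alpha(y)z+d(y)$, identity (16) is (L) if $\beta\ne0$. If $\beta=0$, it gives (D) with the function $-d/\alpha$. This proves Proposition 4 and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

To a piece of path, normalised to start at the identity map, attach the triple $(x,b,w)$. Here $z\mapsto b+e^{-x}z$ is its terminal map and $w$ is the supremum of $|Z|$ along it. A single jump is a piece with triple $(\Delta\xi,\Delta\eta,|\Delta\eta|)$. Call a piece *$L$-bounded* if $|x|\le L$ and $w\le L$.

Let $v$ stand for either $|b|$ or $w$, and put $\ell=\log^+(e^{-x}+v)$. Then
$$\max(x^-,\log^+v)\le\ell\le\log2+x^-+\log^+v.\tag{17}$$
When two pieces are concatenated, $x$ is additive and $v\le v_1+e^{-x_1}v_2$. Hence $\ell$ is subadditive.

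In the other direction, suppose $\Gamma=\gamma'\gamma\gamma''$ with $\gamma'$ and $\gamma''$ $L$-bounded. Then $v(\gamma)\le e^L(v(\Gamma)+L)+Le^{-x(\gamma)}$, and so, for a constant $C_L$,
$$|x(\gamma)-x(\Gamma)|\le2L,\qquad \ell(\gamma)\le\ell(\Gamma)+C_L.\tag{18}$$

**Lemma 5.** *Let $\Gamma$ be a concatenation of a random number of pieces, whose triples have a finite mean counting measure $\Pi=\Pi_0+\Pi_1+\dots+\Pi_m$. Assume that $\int(|x|+\log^+w)\,d\Pi_0<\infty$. Assume also that for each $i\ge1$ there are $\varepsilon>0$, $L$ and an event $A$ such that*

- *on $A$, $\Gamma=\gamma'\gamma\gamma''$ with $\gamma'$ and $\gamma''$ $L$-bounded;*
- *$P\big(A,\ (x,b,w)(\gamma)\in\cdot\big)=\varepsilon\Pi_i$.*

*Then $(x(\Gamma),v(\Gamma))$ passes if and only if the $(x,v)$-marginal of $\Pi$ passes.*

*Proof.* Subadditivity and (18) give
$$E[x(\Gamma)^+\wedge u]\le\int(x^+\wedge u)\,d\Pi\le \text{const}\cdot\big(1+E[x(\Gamma)^+\wedge u]\big).$$
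So the two functions $\Phi$ are comparable.

In the same way, each of $x^+$, $\Phi(x^-)$ and $\Phi(\ell)$ is integrable under the law of $\Gamma$ if and only if it is $\Pi$-integrable. When $x$ is integrable, $Ex(\Gamma)=\int x\,d\Pi$. Hence the two conditions (T1) are equivalent. Under (T1), by (17), condition (T2) is equivalent to integrability of $\Phi(\ell)$. ∎

**Proof of (i).** Perform the trials of Section 3 on successive unit intervals, using (2) in place of (4). This gives a tame time with $\nu=\pi$, $\rho=\tau-1$ and $E_\pi\tau=1/\delta$. By induction,
$$P_\pi(J_n\in\cdot\,,\ \tau>n)=(1-\delta)^n\pi .$$
Cut the cycle into unit pieces. Their mean measure $\Pi$ is then $1/\delta$ times the law of the first unit piece under $P_\pi$.

Let $\Pi_0$ and $\Pi_1$ be the contributions of successful and unsuccessful pieces. Successful pieces are $K$-bounded. Lemma 5 applies with $A=\{\tau=2\}$, $\gamma$ the first piece and $\varepsilon=\delta^2$. Multiplying a measure by a positive constant does not affect the test. ∎

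**Proof of (ii).** Let $\tau$ be the first return to a fixed state $o$, so that $E_o\tau<\infty$. Mark all transitions of $J$ and all Lévy jumps outside $[-1,1]^2$. Cut the cycle into the marked jumps and the stretches between them.

The expected time spent in state $i$ during the cycle is $\pi_iE_o\tau$. So the finitely many types of marked jump have mean measures
$$(E_o\tau)\,\pi_i\,\Lambda_i|_{\mathbb R^2\setminus[-1,1]^2}\qquad\text{and}\qquad(E_o\tau)\,\pi_iq_{ij}F_{ij}.$$
Let $\Pi_1,\dots,\Pi_m$ be the nonzero ones. Let $\Pi_0$ be the mean measure of the stretches.

The expected number of stretches is finite. Given the past, each stretch is one of finitely many Lévy processes with bounded jumps, run for an independent exponential time. Such a Lévy process has all exponential moments. By Doob's inequality, $\sup|\xi|$ and $\sup|Z|$ over a unit interval are therefore square integrable. Subadditivity over unit intervals gives $\int(|x|+\log^+w)\,d\Pi_0<\infty$.

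Given the times and types of the marks and all the stretches, the marked jumps are independent, with laws depending only on their types. For each type, let $\gamma$ be the first jump of that type in the cycle. Let $A$ be the event that it exists and that the parts before and after it are $L$-bounded. For large $L$ we have $P_o(A)>0$, and the hypothesis of Lemma 5 holds.

Finally, $\Phi_\Pi\asymp\Psi$, and $w=|b|$ for a jump. When $x$ is $\Pi$-integrable, the compensation formula gives
$$\int x\,d\Pi=E_o\xi_\tau=(E_o\tau)\,E_\pi\xi_1 .$$
So the tests for $(X,B)$ and for $(X,W)$ are both equivalent to (3). Apply Theorem 1(a) and (c). ∎

## 7. Examples

Examples 1 and 3 use the "flower" chain, as do [AB, BS]. It lives on $\{0,1,2,\dots\}$ and, for $k\ge1$, jumps $0\to k$ at rate $2^{-k}$ and $k\to0$ at rate $q_k$.

**Example 1: the divergence assertion of [BS, Theorem 4.1] fails.** Take $q_k=1$, $g(0)=0$ and $g(k)=2^k$. Put
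$$\xi_t=t+g(J_t)-g(J_0),\qquad\eta_t=\int_0^te^{g(J_s)}1\{J_s\ne0\}\,ds .$$
Then $Z_t=e^{g(J_0)}\int_0^te^{-s}1\{J_s\neq0\}\,ds$ converges a.s. Condition (D) fails, because $Z_1$ is not a.s. constant on $\{J_0=J_1=0\}$.

Fix a state $j$, with first exit time $\tau^-$ and return time $\tau$. In condition (4.2) of [BS], the integrating measure dominates the law of the *undiscounted* increment $\eta_\tau-\eta_{\tau^-}$. The denominator $A_\xi^j$ is bounded here, since $\xi_\tau-\xi_{\tau^-}\le\tau+g(j)$. So (4.2) requires
$$E_j\log^+(\eta_\tau-\eta_{\tau^-})<\infty .$$

For $k\notin\{0,j\}$, consider the event that the first jump out of $0$ leads to $k$ and the chain stays there for at least unit time. These events are disjoint and have probability $2^{-k}/e$. On the $k$th of them, $\log(\eta_\tau-\eta_{\tau^-})\ge2^k$. Thus (4.2) fails for every $j$, and [BS, Theorem 4.1] would give $|Z_t|\to\infty$ in probability.

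**Example 2: ordinary regeneration is not enough.** Let $J$ jump at rate one to independent uniform points of $(0,1)$. Let $\tau$ be its first jump time, so that $J_\tau$ is uniform and independent of everything before $\tau$. Put
$$\xi_t=t-1/J_t+1/J_0,\qquad \eta_t=\int_0^te^{-1/J_s}ds .$$
Then $Z_t=e^{-1/J_0}(1-e^{-t})$ converges.

Under $P_\pi$, however, both tails of $\xi_\tau$ are of order $1/u$. Hence $\Phi(u)\asymp u/\log u$ for large $u$, and (T1) fails. The same is true of $\xi_1$. So the size bounds in (R2) and in (2) cannot be dropped, even for a uniformly ergodic modulator.

**Example 3: null recurrence.** Take $q_k=1/t_k$. Choose $t_k\ge2^k$ inductively, so large that the chain started at $0$ enters $\{k,k+1,\dots\}$ by time $t_k$ with probability at least $\frac12$. This is possible because the law of the entrance time depends only on $q_1,\dots,q_{k-1}$.

The chain is null recurrent, since $\sum_k 2^{-k}t_k=\infty$. The state of entrance is $k$ with probability $\frac12$, independently of the entrance time. Hence
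$$P_0(J_{t_k}=k)\ge\frac1{4e}.$$
Let $\tau$ be the first return to $0$, and let $d(0)=0$ in both of the following cases.

(i) Take $\xi=0$ and $\eta_t=t+d(J_t)-d(J_0)$, with $d(k)=-t_k$. The test fails because $X=0$. Condition (D) fails because $Z_1=1$ on $\{J_1=J_0\}$. Yet $P_0(Z_{t_k}=0)\ge1/(4e)$. So the exception (L) in Theorem 1(c) does occur.

(ii) Take $\xi_t=\int_0^t1\{J_s=0\}\,ds$ and $\eta_t=d(J_t)-d(J_0)$, with $d(k)=ke^{t_k}$. Under $P_0$ we have $Z_t=e^{-\xi_t}d(J_t)$. The variable $X$ is exponential and $B=0$, so $(X,B)$ passes. Yet $P_0(Z_{t_k}\ge k)\ge1/(4e)$. So Theorem 1(b) fails without $E_\nu\tau<\infty$.
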